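\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tabularx}

\newcommand{\problemframe}[2]{\par\smallskip\noindent
  \fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
  \begin{tabularx}{\linewidth}{@{}l@{\hspace{0.6em}}X@{}}
  Input: & #1\\ Question: & #2
  \end{tabularx}\end{minipage}}\par\smallskip}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1:\ }}
\newcommand{\prot}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Pre}{\mathsf{Pre}^*}
\newcommand{\Post}{\mathsf{Post}^*}
\newcommand{\WellSpec}{\textsf{WellSpec}}
\newcommand{\Correct}{\textsf{Correct}}
\newcommand{\EmptyP}{\textsf{Empty}}
\newcommand{\NExp}{\textsc{NExp}}
\newcommand{\coNExp}{\textsc{coNExp}}
\newcommand{\AExp}{\textsc{AExp}(\textrm{poly})}
\newcommand{\lab}[1]{\mathtt{#1}}

\title{Parameterized Verification for Observation Protocols with Data}
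\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of verifying immediate observation population
protocols with unordered data. Such a protocol is run by any number of
finite-state agents, each carrying a read-only value from an infinite domain.
An agent changes its state after observing the state of another agent and
whether their two values are equal.

The well-specification problem asks whether every initial configuration
converges to a unique answer. It was known to lie between \textsc{PSpace} and
\textsc{ExpSpace}. The more general emptiness problem for generalised
reachability expressions was known to lie between \coNExp\ and
\textsc{ExpSpace}. We close both gaps. Well-specification is \coNExp-complete,
and emptiness is complete for alternating exponential time with polynomially
many alternations. Both upper bounds rest on a bound on run lengths: with $m$
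agents and $s$ states, every reachable configuration is reachable in
$(m+1)^{O(s^7)}$ steps.
\end{abstract}

\section{Introduction}

A \emph{population protocol} is a parameterized system in which identical
finite-state agents interact in pairs in order to agree on a property of their
initial configuration~\cite{AADFP06}. The protocol is \emph{well-specified} if,
from each initial configuration, all fair runs stabilise to the same answer.
Deciding this for all population sizes at once is the basic verification
problem of the area~\cite{EGLM17}.

Blondin and Ladouceur~\cite{BL23} gave each agent a read-only \emph{datum} from
an infinite domain, which can be compared for equality during an interaction.
They also singled out the \emph{immediate observation} protocols, in which only
one of the two agents changes its state. Van Bergerem, Guttenberg, Kiefer,
Mascle, Waldburger and Weil-Kennedy~\cite{BGKMWW24} proved that data make
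well-specification undecidable in general, but that it is in \textsc{ExpSpace}
under immediate observation. Their algorithm decides emptiness of
\emph{generalised reachability expressions}, which nest Boolean operations with
forward and backward reachability. They left two gaps. Emptiness was only known
to be \coNExp-hard. For well-specification the only lower bound was
\textsc{PSpace}, inherited from protocols without data~\cite{EJRW21}.

In this paper, we close both gaps. We prove that well-specification is
\coNExp-complete, and that so is correctness with respect to a given predicate.
We prove that emptiness is complete for \AExp, the class of problems decided by
alternating machines in exponential time with polynomially many alternations.
This class contains the exponential hierarchy and is contained in
\textsc{ExpSpace}.

Our starting point is a method of Abdulla, Atig, Nair, Narayan Kumar and
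Saivasan~\cite{AANKS26} for machines with data that share one register. They
project a run onto one thread and obtain a \emph{pseudo-run}, in which the
contributions of the other threads are taken for granted. They then construct a
\emph{support} for it separately, comparing how often a value is written with
how often it is demanded. We use the separation of pseudo-runs from their
supports for the upper bounds, and the comparison of supply with demand for the
lower bounds.

In~\cite{AANKS26}, supports are built from additional copies of threads. This
is not possible when both ends of a run are prescribed. Our main new step is to
take the support from the run itself: a stable matching selects a few data that
can be stopped without blocking any other datum.

\head{Related Work}
Immediate observation was introduced in~\cite{AAER07}. Without data,
well-specification is as hard as Petri net reachability in
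general~\cite{EGLM17}, and \textsc{PSpace}-complete under immediate
observation~\cite{ERW19,EJRW21}. The latter result uses a pruning argument that
bounds the number of agents in a witness. Pruning was extended to data
in~\cite{BGKMWW24}, and Lemma~\ref{lem:small} is the form of it that we need.
It yields configurations of exponential size, but there are doubly
exponentially many of those, so it does not by itself yield short runs.
Protocols over ordered agents, a different extension, are studied
in~\cite{BCCGMV26}.

The matching procedure is deferred acceptance, due to Gale and
Shapley~\cite{GS62}. The idea of truncating schedules by a stable matching
appears as an exercise in~\cite[Chapter~1]{KT06}. In our lower bounds, the
agents of one datum simulate a Boolean program by handshakes, as
in~\cite{ERW19}. Storing a binary address in the agents of a datum comes
from~\cite{BGKMWW24}. Letting a leader guess a long object that other processes
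check is familiar from lower bounds for shared-memory systems~\cite{EGM16}.

\section{Notation and Model}

An \emph{immediate observation protocol with unordered data}, or simply a
\emph{protocol}, is a tuple $\prot=(Q,\Delta,I,O)$. Here $Q$ is a finite set of
states, $I\subseteq Q$ is the set of initial states, $O:Q\to\{\top,\bot\}$ is
the output function, and $\Delta\subseteq Q\times\{=,\neq\}\times Q\times Q$.
Throughout, $s=|Q|$. Each agent has a state and a fixed datum from an infinite
set $\mathbb{D}$. A transition $(p,\bowtie,q,p')$ lets an agent move from $p$
to $p'$ if some other agent is in state $q$ and the two data are related by
$\bowtie$. The observed agent does not move.

A \emph{box} is a multiset over $Q$. A \emph{configuration} $\gamma$ assigns a
nonempty box $\gamma(d)$ to each datum $d$ in some finite set. This box lists
the states of the agents with datum $d$. We say that $d$ \emph{holds} $q$ if
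$\gamma(d)(q)>0$. A configuration is \emph{initial} if only states of $I$ are
held. We write $\gamma|K$ for the restriction of $\gamma$ to a set $K$ of its
data.

A \emph{step} $\gamma\to\gamma'$ applies one transition, and a \emph{run} is a
finite sequence of steps. The datum of the moving agent is the \emph{mover}.
The step is \emph{external} if its comparison is $\neq$. In that case the datum
of the observed agent is the \emph{provider}. Steps preserve the number of
agents of each datum. Replacing each transition $(p,\bowtie,q,p')$ by
$(p',\bowtie,q,p)$ gives a protocol with the reversed step relation. Hence a
statement proved for all protocols may also be applied to a run read backwards.

A \emph{simple interval predicate} states that there are pairwise distinct
$d_1,\dots,d_w\in\mathbb{D}$ such that each number $\gamma(d_j)(q)$ lies in a
given, possibly unbounded, interval. An absent datum has the empty box, and
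bounds are written in binary. An \emph{interval predicate} $\varphi$ is a
Boolean combination of simple ones. \emph{Generalised reachability
expressions}~\cite{BGKMWW24} are given by
\[
E ::= \varphi \mid E\cup E \mid \overline{E} \mid \Pre(E) \mid \Post(E).
\]
They denote sets of configurations in the evident way, and we use $\cap$ as an
abbreviation.

For $b\in\{\top,\bot\}$, a configuration is \emph{$b$-stable} if all states in
all configurations reachable from it have output $b$. The $b$-stable
configurations are described by an expression $\mathit{Stable}_b$ of polynomial
size. We say that $\gamma$ \emph{converges to $b$} if every configuration
reachable from $\gamma$ can reach a $b$-stable one. Since finitely many
configurations are reachable, this means that all fair runs from $\gamma$
stabilise to $b$ (see~\cite[Section~2]{BGKMWW24}). The configurations that do
not converge to $b$ form the set
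\[
\mathit{Bad}_b=\Pre\bigl(\overline{\Pre(\mathit{Stable}_b)}\bigr).
\]

\noindent\textbf{Well-Specification (\WellSpec):}
\problemframe{A protocol $\prot$}
{Does every initial configuration converge to $\top$ or to $\bot$?}

\noindent\textbf{Correctness (\Correct):}
\problemframe{A protocol $\prot$ and an interval predicate $\varphi$}
{Does every initial configuration $\gamma$ converge to $\varphi(\gamma)$?}

\noindent\textbf{Emptiness (\EmptyP):}
\problemframe{A protocol $\prot$ and an expression $E$}
{Is the set denoted by $E$ empty?}

\emph{Exponential} always means $2^{\mathrm{poly}}$ in the size of the input.
The following bound comes from the pruning arguments of~\cite{ERW19,BGKMWW24}.
Appendix~\ref{app:small} contains a proof.

\begin{lemma}\label{lem:small}
If the set denoted by $E$ is nonempty, then it contains a configuration whose
number of agents is at most exponential in the sizes of $\prot$ and $E$.
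\end{lemma}

\head{Pseudo Runs}
For $A\subseteq Q$, we write $\kappa\to_A\kappa'$ if $\kappa\to\kappa'$, or if
$\kappa'$ results from moving one agent of $\kappa$ by a transition
$(p,\neq,q,p')$ with $q\in A$. In the second case no provider is required.
Following~\cite{AANKS26}, we call a sequence of such steps a \emph{pseudo-run}
with \emph{support} $A$. This also applies to a box, viewed as a configuration
with one datum.

\head{Projection}
Suppose that, along some run, the data outside $K$ hold only states of $A$.
Then restricting the run to $K$ gives a pseudo-run with support $A$. For the
converse, a \emph{team} for $A$ in $\gamma$ is a set of distinct data $h_q$,
one for each $q\in A$, such that $h_q$ holds $q$. If $\gamma$ has a team for
$A$ disjoint from $K$, then every pseudo-run from $\gamma|K$ with support $A$
can be executed in $\gamma$ while all other data stand still.

When $m$ agents are present, we put $W=(m+1)^s$. This bounds the number of
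boxes that can occur.

\begin{lemma}\label{lem:move}
Let $H$ be a team for $A$ in $\gamma$, disjoint from $K$. Let $\KK$ be a set of
configurations that contains $\gamma|K$ and whose members are mutually
reachable by $\to_A$. Let $B$ consist of $A$ and all states held in members of
$\KK$, and let $d\notin K\cup H$. Then every pseudo-run from $\gamma(d)$ with
support $B$ and length $h$ can be executed in $\gamma$, within
$(h+1)W^{|K|}$ steps. Only $d$ and the data of $K$ move, and $K$ may end in any
prescribed member of $\KK$.
\end{lemma}

\begin{proof}
Using the team, $K$ can go from any member of $\KK$ to any other in fewer than
$W^{|K|}$ steps. An external step of $d$ that observes a state of $A$ uses the
team. Before an external step that observes $q\in B\setminus A$, move $K$ to a
member of $\KK$ in which $q$ is held. Finally, move $K$ to the prescribed
member. \qed
\end{proof}

\section{Length Bounds for Runs}\label{sec:short}

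\begin{theorem}\label{thm:short}
If $\gamma$ has $m$ agents and $\gamma\to^*\gamma'$, then there is a run from
$\gamma$ to $\gamma'$ of length at most $(m+1)^{O(s^7)}$.
\end{theorem}

\head{Proof strategy}
We separate a set $A$ of states that are held by many data from the remaining
states, which are held only by a small set $K$ of data. Given a team for $A$,
Lemma~\ref{lem:move} moves the other data one at a time along short paths. To
obtain a team, we \emph{park} some data: we stop each of them at a moment when
it holds a state of $A$. The difficulty is that a parked datum may be needed
later as the provider of a different state. A stable matching avoids this.
Parking in the reversed run gives a second team, which relieves the first one
so that its members can catch up.

\subsection{Parking a team}

Fix a run $\rho=\gamma_0\to\dots\to\gamma_h$, a set $K$ of its data, and a
capacity $c\geq1$.

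\begin{lemma}\label{lem:match}
There are pairwise disjoint sets $H_q$ $(q\in Q)$, each of at most $c$ data
outside $K$, and a time $t(d)$ for each $d$ in $M=\bigcup_q H_q$, with the
following properties. Each $d\in H_q$ holds $q$ in $\gamma_{t(d)}$. Whenever a
datum $d\notin K$ holds a state $q$ in $\gamma_t$, at least one of the
following is true:
\begin{enumerate}
\item[(i)] $d\in M$ and $t\leq t(d)$;
\item[(ii)] $|H_q|=c$, and $t(e)\leq t$ for all $e\in H_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each datum $d\notin K$ lists the pairs $(t,q)$ such that it holds $q$ in
$\gamma_t$, latest first, with ties broken arbitrarily. As long as some datum
has no pending proposal and has not exhausted its list, it proposes its next
pair $(t,q)$ to the state $q$. A state that has $c+1$ pending proposals rejects
one with the latest time. The procedure terminates. Let $H_q$ be the set of
data with a proposal pending at $q$, and let $t(d)$ be the time in the pending
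proposal of $d$.

Consider a pair $(t,q)$ on the list of $d$. If it was never rejected, then this
pair or one before it on the list is pending, which gives (i). If it was
rejected, then $q$ was left with $c$ proposals with times at most $t$. This
remains true after every later proposal to $q$, which gives (ii). \qed
\end{proof}

We call $q$ \emph{full} if $|H_q|=c$. For $H\subseteq M$, \emph{parking $H$}
produces the configurations
\[
\gamma^H_t(d)=
\begin{cases}
\gamma_{\min(t,t(d))}(d) & \text{if } d\in H,\\
\gamma_t(d) & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:park}
If $H$ meets $H_q$ for every full state $q$, then
$\gamma^H_0,\dots,\gamma^H_h$ is a run, up to repeated configurations. If
$H=M$, then so is the restriction of this sequence to $K\cup M$.
\end{lemma}

\begin{proof}
Let $e$ be the mover of $\gamma_t\to\gamma_{t+1}$. If $e\in H$ and
$t(e)\leq t$, then $\gamma^H_t=\gamma^H_{t+1}$. Otherwise $e$ has its original
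box at both times, and it suffices to find a provider when the step is
external. Let $d$ be the original provider and $q$ the observed state.

If $d\in K$, or if (i) holds for $d$, $q$ and $t$, then $d\in K\cup M$ and
$\gamma^H_t(d)=\gamma_t(d)$. So $d$ is still a provider. Otherwise (ii) holds.
Then $q$ is full, and any $d'\in H\cap H_q$ has $t(d')\leq t$ and holds $q$ in
$\gamma^H_t$. Moreover $d'\neq e$, because $e$ is not parked at time $t$. In
both cases the provider lies in $K\cup M$, which proves the second claim as
well. \qed
\end{proof}

Put $T=s(s+1)+1$ and $z=sT$. A \emph{cover} of $\rho$ is a pair $(K,A)$ such
that the data outside $K$ hold only states of $A$ along $\rho$. Its
\emph{weight} is $|K|+T|A|$. Let $\nu(\rho)$ be the minimum weight of a cover.
Since $(\emptyset,Q)$ is a cover, $\nu(\rho)\leq z$. A cover of $\rho$ is also
a cover of each factor of $\rho$.

\begin{lemma}\label{lem:cover}
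If $(K,A)$ is a cover of $\rho$ of minimum weight and $c\leq s+1$, then $A$ is
exactly the set of full states.
\end{lemma}

\begin{proof}
If $q\notin A$, then $H_q$ is empty. Let $q\in A$. At least $T$ data outside
$K$ hold $q$ at some time, since otherwise we could remove $q$ from $A$, add
these data to $K$, and obtain a lighter cover. As $|M|\leq cs<T$, one of them
is outside $M$. For this datum (i) fails, so $q$ is full. \qed
\end{proof}

\subsection{Shortening a run}

A run is \emph{minimal} if no shorter run has the same two endpoints. Factors
of minimal runs are minimal. Put $Z=W^z$ and $Y=(mW+1)Z$.

\begin{lemma}\label{lem:shorten}
Let $\rho=\rho_1\rho_2\rho_3$ be a minimal run with $m$ agents. Let $(K,A)$ be
a cover of $\rho$ that has minimum weight both for $\rho_1$ and for $\rho_3$.
If the two endpoints of $\rho$ agree on $K$, then $|\rho_2|\leq Y$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:match}--\ref{lem:cover} to $\rho_1$ with $c=1$. We obtain
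a run of length at most $|\rho_1|$ from the start of $\rho$ to a configuration
$\alpha$. This configuration has a team $H$ for $A$, disjoint from $K$, and it
agrees with the end of $\rho_1$ outside $H$.

Next apply the same lemmas to $\rho_3$ read backwards, with $c=s+1$. Since
$|H|\leq s$, for each $q\in A$ we can select one of the $s+1$ data matched to
$q$ that is not in $H$. Park the set $H'$ of selected data. This gives a run of
length at most $|\rho_3|$ from a configuration $\alpha'$ to the end of $\rho$.
Here $H'$ is a team for $A$ in $\alpha'$, disjoint from $K\cup H$, and
$\alpha'$ agrees with the start of $\rho_3$ outside $H'$.

We now connect $\alpha$ to $\alpha'$. Let $\KK$ be the set of restrictions to
$K$ of the configurations of $\rho$. The projection of $\rho$ onto $K$ is a
closed pseudo-run with support $A$, so the members of $\KK$ are mutually
reachable by $\to_A$. Define $B$ as in Lemma~\ref{lem:move}. It contains all
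states held along $\rho$. A datum $d\notin K$ has the box $\alpha(d)$ at some
time in $\rho_1$, and the box $\alpha'(d)$ at some time in $\rho_3$. Hence
$\alpha(d)\to_B^*\alpha'(d)$, and fewer than $W$ steps suffice.

Starting from $\alpha$, use Lemma~\ref{lem:move} with the team $H$ to bring
each $d\notin K\cup H$ to $\alpha'(d)$. Now $H'$ is a team as well. Use it to
bring each $d\in H$ to $\alpha'(d)$, and then to bring $K$ to $\alpha'|K$. As
$|K|\leq z$, this takes at most $mWZ+Z=Y$ steps. The endpoints of $\rho$ are
thus joined by a run of length at most $|\rho_1|+Y+|\rho_3|$, and minimality
gives the claim. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:short}]
Let $F=(Y+3)Z$. We show by induction on $v\geq0$ that every minimal run $\rho$
with $m$ agents and $\nu(\rho)=v$ has length less than $F^{v+1}$. By the
induction hypothesis, each factor $\sigma$ of $\rho$ with $\nu(\sigma)<v$ has
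length less than $F^v$. For $v=0$ there is no such factor.

Let $(K,A)$ be a cover of $\rho$ of weight $v$. Repeatedly remove from $\rho$
the shortest nonempty prefix on which $\nu$ equals $v$, as long as there is
one. This gives $\rho=\sigma_1\cdots\sigma_L\sigma$. Each $\sigma_i$ has length
at most $F^v$, and $(K,A)$ is a cover of minimum weight for it. The remainder
$\sigma$ has length less than $F^v$.

Let $\beta_i$ be the configuration reached after $\sigma_1\cdots\sigma_i$, for
$0\leq i\leq L$. Suppose that $\beta_i|K=\beta_j|K$ and $j\geq i+2$. Apply
Lemma~\ref{lem:shorten} with $\rho_1=\sigma_{i+1}$,
$\rho_2=\sigma_{i+2}\cdots\sigma_{j-1}$ and $\rho_3=\sigma_j$. It gives
$j-i-2\leq Y$. So each of the at most $Z$ possible values of $\beta_i|K$ occurs
for at most $Y+3$ indices. Hence $L+1\leq F$ and $|\rho|<F^{v+1}$.

Finally, $v\leq z=O(s^3)$ and $F=(m+1)^{O(s^4)}$. \qed
\end{proof}

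\section{\WellSpec\ Problem is \coNExp-complete}\label{sec:ws}

\begin{theorem}\label{thm:ws}
The \WellSpec\ and \Correct\ problems are \coNExp-complete.
\end{theorem}

\head{Overview of the proof}
By Lemma~\ref{lem:small} and Theorem~\ref{thm:short}, we can guess an initial
configuration and a run from it in exponential time. It remains to verify that
no $b$-stable configuration is reachable from the end of this run. We show that
the run can be prolonged to an \emph{anchored} configuration, for which this
can be checked deterministically. For the lower bound, one process announces an
exponentially long table, and exponentially many others check it.

\subsection{Searching for counterexamples}

Let $\delta$ be a configuration, $K$ a set of at most $z$ of its data, and
$A\subseteq Q$. We associate with them the sets
\begin{align*}
\KK&=\{\kappa \mid \delta|K\to_A^*\kappa\},\\
B&=A\cup\{q\mid q\text{ is held in some member of }\KK\},\\
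R_d&=\{\mu\mid\delta(d)\to_B^*\mu\}\qquad\text{for each datum }d\notin K.
\end{align*}
We say that $(K,A)$ \emph{confines} $\delta$ if all boxes in all the sets $R_d$
contain only states of $A$. In that case, every $\delta'$ reachable from
$\delta$ satisfies
\begin{equation}\label{eq:confine}
\delta'|K\in\KK\quad\text{and}\quad\delta'(d)\in R_d\text{ for all }d\notin K.
\end{equation}
Indeed, while \eqref{eq:confine} holds, the data outside $K$ hold only states
of $A$, and all data hold only states of $B$. So the next step
preserves~\eqref{eq:confine}.

We say that $\delta$ is \emph{anchored} by $(K,A,H)$ if $(K,A)$ confines
$\delta$, the members of $\KK$ are mutually reachable by $\to_A$, and $H$ is a
team for $A$ in $\delta$ that is disjoint from $K$.

\begin{lemma}\label{lem:anchor}
Every configuration can reach an anchored configuration $\delta$ such that each
state of the associated set $B$ is held in some configuration reachable from
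$\delta$.
\end{lemma}

\begin{proof}
First move into a bottom strongly connected component $S$ of the finite
reachability graph. Let $\rho$ be a run inside $S$ that visits all of $S$, and
let $(K,A)$ be a cover of $\rho$ of minimum weight. Then $|K|\leq z$, and
everywhere in $S$ the data outside $K$ hold only states of $A$. Apply
Lemmas~\ref{lem:match}--\ref{lem:cover} with $c=2$, and park all matched data.
The resulting run starts in $S$, so it ends in some $\delta\in S$. This
configuration has two disjoint teams for $A$, both disjoint from $K$.

Using a team, we can reach each $\kappa\in\KK$ as the restriction of a
configuration of $S$. From there some run returns to $\delta$, and its
projection shows $\kappa\to_A^*\delta|K$. So the members of $\KK$ are mutually
reachable, and each state of $B$ is held somewhere in $S$.

Let $d\notin K$. One of the two teams does not contain $d$. By
Lemma~\ref{lem:move}, every box in $R_d$ is the box of $d$ in some
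configuration of $S$. It therefore contains only states of $A$. Hence $(K,A)$
confines $\delta$, and either team completes the anchor. \qed
\end{proof}

From an anchored configuration, only polynomially many data have to be tracked
jointly.

\begin{lemma}\label{lem:product}
Let $\delta$ be anchored by $(K,A,H)$, and let $\delta'$ have the same data.
Then $\delta\to^*\delta'$ if and only if there is a set $L\supseteq K\cup H$ of
at most $z+2s$ data such that
\[
\delta|L\to^*\delta'|L\quad\text{and}\quad
\delta'(d)\in R_d\text{ for all }d\notin L.
\]
\end{lemma}

\begin{proof}
Suppose that $L$ exists. By Lemma~\ref{lem:move}, we can bring the data
$d\notin L$ to the boxes $\delta'(d)$ one by one, returning $K$ to $\delta|K$
each time. We then execute the run $\delta|L\to^*\delta'|L$.

Conversely, take a run from $\delta$ to $\delta'$ and read it backwards. Apply
Lemma~\ref{lem:match} with $c=1$ and with $K\cup H$ in place of $K$. Let $M$ be
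the set of matched data and put $L=K\cup H\cup M$, so that $|L|\leq z+2s$. The
second part of Lemma~\ref{lem:park} gives a run over $L$ from some
configuration $\alpha$ to $\delta'|L$. Here $\alpha$ agrees with $\delta$ on
$K\cup H$. For $d\in M$, the box $\alpha(d)$ is one that $d$ has in the
original run, so $\alpha(d)\in R_d$ by~\eqref{eq:confine}. Lemma~\ref{lem:move},
applied within $\delta|L$, now gives $\delta|L\to^*\alpha$. The condition on
the data outside $L$ also follows from~\eqref{eq:confine}. \qed
\end{proof}

\begin{lemma}\label{lem:test}
Given a configuration $\delta$ with $m$ agents, a triple $(K,A,H)$ and a value
$b$, one can check that the triple anchors $\delta$ and, if so, decide whether
$\delta$ can reach a $b$-stable configuration. This takes deterministic time
$(m+1)^{\mathrm{poly}(s)}$.
\end{lemma}

\begin{proof}
The sets $\KK$, $B$ and $R_d$ are computed by graph searches within the stated
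time, and this suffices to check the triple. From now on we consider only
configurations with the same data as $\delta$ and the same number of agents for
each datum. A \emph{product set} is given by a set of allowed boxes for each
datum. Two product sets intersect exactly when their allowed sets intersect for
each datum.

By Lemma~\ref{lem:product}, $\Post(\delta)$ is a union of product sets, one for
each choice of $L$ and of a configuration reachable from $\delta|L$. They can
be listed in time $(m+1)^{\mathrm{poly}(s)}$.

Call $\delta'$ \emph{certified} if it is confined by some pair $(K',A')$ whose
associated set $B'$ contains only states with output $b$. A certified
configuration is $b$-stable by~\eqref{eq:confine}. Every $b$-stable
configuration can reach a certified one by Lemma~\ref{lem:anchor}. So it is
enough to decide whether $\delta$ can reach a certified configuration.

The choice of $K'$, $A'$ and $\delta'|K'$ determines $B'$. After this choice,
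confinement is a separate condition on each remaining box. Hence the certified
configurations also form a union of product sets that can be listed in time
$(m+1)^{\mathrm{poly}(s)}$. We test all pairs from the two lists for
intersection. \qed
\end{proof}

\head{Algorithm}
A protocol is not well-specified exactly when some initial configuration
$\gamma$ lies in $\mathit{Bad}_\top\cap\mathit{Bad}_\bot$. By
Lemma~\ref{lem:small}, we may guess such a $\gamma$ with exponentially many
agents. For each $b$, we then guess a run of exponential length from $\gamma$
to a configuration $\delta_b$, together with a triple. Using
Lemma~\ref{lem:test}, we check that the triple anchors $\delta_b$ and that
$\delta_b$ cannot reach a $b$-stable configuration.

If the check succeeds, then $\gamma\in\mathit{Bad}_b$. Conversely, if
$\gamma\in\mathit{Bad}_b$, then $\gamma$ reaches a configuration outside
$\Pre(\mathit{Stable}_b)$. By Lemma~\ref{lem:anchor}, that configuration
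reaches an anchored one, which is again outside $\Pre(\mathit{Stable}_b)$. By
Theorem~\ref{thm:short}, a run of exponential length leads there from $\gamma$.
Thus \WellSpec\ is in \coNExp. For \Correct, we guess a value $b$ and an
initial $\gamma$ with $\varphi(\gamma)=b$, and certify
$\gamma\in\mathit{Bad}_b$ in the same way.

\subsection{Hardness}\label{sec:hard}

We give one construction for both this section and the next. Consider sentences
\[
\Phi=\exists f_1\,\forall f_2\cdots\exists f_k\;\forall x_1,\dots,x_r\quad
C\bigl(x_1,\dots,x_r,(f_i(x_j))_{i\leq k,\,j\leq r}\bigr).
\]
Here $k$ is odd, $n,r\geq1$, the $f_i$ range over functions
$\{0,1\}^n\to\{0,1\}$, the $x_j$ range over $\{0,1\}^n$, and $C$ is a Boolean
circuit. Deciding the truth of $\Phi$ is \AExp-hard, and it is \NExp-hard for
$k=1$ (cf.~\cite{BFL91,HKLV16}). This is the usual tableau argument. The
function $f_i$ lists the choices in the $i$-th alternation block, $f_k$ also
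lists the resulting computation, and $C$ checks its local constraints. We
identify bit strings with numbers.

\head{Simulating a Boolean program}
A program is run within one datum by agents with distinct \emph{roles}. The
state of the \emph{main} agent is the current label. Each variable $y$ has an
agent with states $(y,\lab{blank})$, $(y,0)$ and $(y,1)$. The initial states
are the entry label and the blank states. Instructions are simulated as
follows.
\begin{itemize}
\item At a label $\ell$ with the instruction $y:=v$, the agent of $y$ may move
to $(y,v)$ by observing $\ell$ with comparison $=$. The main agent advances by
observing $(y,v)$ with comparison $=$.
\item To test $y$, the main agent observes $(y,0)$ or $(y,1)$ with comparison
$=$. To make a jump, possibly a nondeterministic one, it observes any state
with comparison $=$.
\item To execute \textbf{await} $\ell'$, the main agent observes the label
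$\ell'$ with comparison $\neq$.
\end{itemize}
Suppose that a datum has at most one agent of each role. Then a variable
changes only during an assignment to it, and the main agent leaves an
assignment only when the variable has the assigned value. So the main agent
follows an execution of the program. A missing agent can only block it.
Counters, comparisons and the evaluation of $C$ need polynomially many labels
and variables.

\head{The announcer and the checkers}
We use two programs, with disjoint roles and states. Each begins by setting all
its variables to $0$. The \emph{announcer} shows the tables of $f_1,\dots,f_k$
in $k$ rounds, and then holds a roll call.
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\>\textbf{for} $i=1,\dots,k$:\\
\>\>\textbf{for} $t=0,\dots,2^n-1$:\\
\>\>\>choose a bit $v$, and pass through the label $\lab{show}(i,t\bmod2,v)$\\
\>\>pass through the label $\lab{end}_i$\\
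\>\textbf{for} $t=0,\dots,2^{rn}-1$:\\
\>\>at the label $\lab{call}(t\bmod2)$, \textbf{await} $\lab{ack}(t\bmod2)$\\
\>stop at the label $\lab{done}$
\end{tabbing}
A \emph{checker} is responsible for one tuple $(x_1,\dots,x_r)$.
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\>choose an \emph{index} $u=(x_1,\dots,x_r)$\\
\>\textbf{for} $i=1,\dots,k$:\\
\>\>\textbf{for} $t=0,\dots,2^n-1$:\\
\>\>\>choose a bit $v$, and \textbf{await} $\lab{show}(i,t\bmod2,v)$\\
\>\>\>for each $j$ with $x_j=t$, set $y_{i,j}:=v$\\
\>\>pass through the label $\lab{end}'_i$\\
\>block unless $C(u,(y_{i,j})_{i,j})$ is true\\
\>\textbf{for} $t=0,\dots,2^{rn}-1$:\\
\>\>\textbf{await} $\lab{call}(t\bmod2)$\\
\>\>if $t=u$, pass through the label $\lab{ack}(t\bmod2)$\\
\>stop at the label $\lab{done}'$
\end{tabbing}
Let $\prot_\Phi$ be the resulting protocol. It is computable from $\Phi$ in
polynomial time. A configuration is \emph{clean} if no datum has two agents of
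the same role and there is at most one main agent of the announcer. It is
\emph{complete} if, in addition, each datum consists of exactly one agent for
each role of one program, and an announcer is present.

An agent may miss an announcement, or read it twice. However, a checker demands
exactly as many alternating announcements as the announcer supplies. So a
checker that finishes has missed none.

\begin{lemma}\label{lem:sync}
The following holds in every run of $\prot_\Phi$ from a clean initial
configuration.
\begin{enumerate}
\item If a checker completes round $i$, then the announcer has shown a full
table $f_i$ in this round, and the checker has $y_{i,j}=f_i(x_j)$ for all $j$.
\item If the announcer and all checkers reach their final labels, then every
$u\in\{0,1\}^{rn}$ is the index of some checker.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_a$ be the value of the announcer's counter when the checker makes its
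observation number $a$ of round $i$, where $0\leq a<2^n$. The sequence $(t_a)$
is nondecreasing, and $t_a\equiv a\pmod2$. So it is strictly increasing. Its
values are below $2^n$, hence $t_a=a$ for all $a$. This proves the first claim.

By the same argument, a checker that completes the roll call makes its
observation number $a$ during call number $a$. Consider the checker whose
acknowledgement the announcer observes at call number $t$, and let $u$ be its
index. At this moment the checker has made observation $u$, and no later one.
Since it eventually finishes, $t\in\{u,u+1\}$. The parity in the
acknowledgement gives $t=u$. \qed
\end{proof}

Conversely, a complete configuration can proceed in \emph{lock step}: the
announcer stays at each $\lab{show}$ or $\lab{call}$ label until all checkers
have observed it. In this way, any table can be transmitted in any round.
Moreover, the roll call succeeds if all indices are present and all checkers
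pass their test of $C$.

\head{Reduction to \WellSpec}
Let $k=1$. We add to $\prot_\Phi$ a state $\lab{dead}$ that cannot be left. An
agent may move to $\lab{dead}$ in the following cases.
\begin{itemize}
\item It observes $\lab{dead}$, with either comparison.
\item It is a main agent that is not at its final label, and it observes any
agent.
\item It observes an agent with the same role and the same datum.
\item It is a main agent of the announcer and observes another one.
\end{itemize}
The final labels and the non-blank states of variables have output $\top$. All
other states have output $\bot$. Once one agent is dead, the $\bot$-stable
configuration in which all agents are dead is reachable.

\begin{lemma}\label{lem:wshard}
If $\Phi$ is true, then this protocol is not well-specified. If $\Phi$ is
false, then every initial configuration converges to $\bot$.
\end{lemma}

\begin{proof}
Suppose that $f_1$ witnesses $\Phi$. Take a complete initial configuration with
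$2^{rn}$ checkers. Let them choose distinct indices, and transmit $f_1$ in lock
step. After the roll call, all main agents are at their final labels and no
variable is blank. No transition can change this configuration, so it is
$\top$-stable. From the same initial configuration a main agent can die at
once, so a $\bot$-stable configuration is reachable too. Hence the initial
configuration converges to neither value.

Suppose that $\Phi$ is false, and let $\gamma$ be initial. If $\gamma$ has at
most one agent, or has no main agent, then only initial states and $\lab{dead}$
can occur, so $\gamma$ is $\bot$-stable. Otherwise, let $\gamma\to^*\delta$. It
suffices to show that $\delta$ can reach a configuration with a dead agent.

If it cannot, then no agent has died so far, $\delta$ and hence $\gamma$ are
clean, and all main agents of $\delta$ are at their final labels. One of them
is the announcer, since a checker cannot finish without observing it. By
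Lemma~\ref{lem:sync}, every index belongs to a checker, and all checkers have
evaluated $C$ to true with the same table $f_1$. So $\Phi$ is true, a
contradiction. \qed
\end{proof}

Thus \WellSpec\ is \coNExp-hard, and \Correct\ is \coNExp-hard already for the
predicate that is always false. This completes the proof of
Theorem~\ref{thm:ws}.

\section{\EmptyP\ Problem is \AExp-complete}

\begin{theorem}\label{thm:gre}
The \EmptyP\ problem is \AExp-complete.
\end{theorem}

The class is closed under complement, so we consider nonemptiness.

\head{Membership}
By Lemma~\ref{lem:small}, we may guess a configuration $\gamma$ with
exponentially many agents. We test whether $\gamma\in E$ by recursion on $E$.
An interval predicate is evaluated directly, in exponential time. For a union,
we guess one operand. For a complement, we exchange existential and universal
branching, as well as acceptance and rejection. For $\Pre(E')$, we guess a run
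from $\gamma$ and continue with $E'$ at its last configuration. The case of
$\Post(E')$ is symmetric.

The number of agents never changes during the recursion. By
Theorem~\ref{thm:short}, runs of exponential length therefore suffice. The
procedure takes exponential time, and the number of alternations is linear in
the number of operators in $E$.

\head{Hardness}
We use the protocol $\prot_\Phi$ of Section~\ref{sec:hard}, without the state
$\lab{dead}$. Let $\mathit{Init}$ be the set of complete initial
configurations. It is defined by an interval predicate of polynomial size. This
predicate requires exactly one datum with an announcer, and it forbids any
datum that has
\begin{itemize}
\item an agent in a non-initial state, or two agents in the same state;
\item agents of both programs;
\item one role of a program but not another.
\end{itemize}
Let $\mathit{End}_i$ say that no main agent is at a label other than
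$\lab{end}_i$ or $\lab{end}'_i$. Define $\mathit{Done}$ in the same way from
the final labels. Put $E_k=\mathit{End}_k\cap\Pre(\mathit{Done})$, and for
$1\leq i<k$ put
\[
E_i=
\begin{cases}
\mathit{End}_i\cap\Pre(E_{i+1}) & \text{if $f_{i+1}$ is existential,}\\[3pt]
\mathit{End}_i\cap
\overline{\Pre\bigl(\mathit{End}_{i+1}\cap\overline{E_{i+1}}\bigr)}
& \text{if $f_{i+1}$ is universal.}
\end{cases}
\]
The expression $E=\mathit{Init}\cap\Pre(E_1)$ has polynomial size.

A configuration \emph{records} $f_1,\dots,f_i$ if it is reachable from
$\mathit{Init}$, it satisfies $\mathit{End}_i$, and every checker has
$y_{a,j}=f_a(x_j)$ for all $a\leq i$ and all $j$. Let $\Phi[f_1,\dots,f_i]$ be
the sentence obtained from $\Phi$ by fixing its first $i$ functions.

\begin{lemma}\label{lem:alt}
Let $\gamma$ record $f_1,\dots,f_i$, where $1\leq i\leq k$. Then
$\gamma\in E_i$ if and only if every index belongs to some checker of $\gamma$
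and $\Phi[f_1,\dots,f_i]$ is true.
\end{lemma}

\begin{proof}
We use downward induction on $i$. Let $i=k$. If $\mathit{Done}$ is reachable,
then all indices are present by Lemma~\ref{lem:sync}, and all checkers pass
their test of $C$. So $\Phi[f_1,\dots,f_k]$ is true. For the converse, hold the
roll call in lock step.

Let $i<k$. The indices and the values already recorded never change. By
Lemma~\ref{lem:sync}, every configuration in $\mathit{End}_{i+1}$ that is
reachable from $\gamma$ records $f_1,\dots,f_i,f$ for some $f$. By lock step,
every function $f$ arises in this way. Suppose that all indices are present.
Then, by the induction hypothesis, the definition of $E_i$ applies the
quantifier of $f_{i+1}$ to $\Phi[f_1,\dots,f_i,f]$, as required. Suppose that
some index is missing. Then some configuration in $\mathit{End}_{i+1}$ is
reachable, but no reachable configuration is in $E_{i+1}$. So $\gamma\notin E_i$
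for either quantifier. \qed
\end{proof}

If $E$ is nonempty, then a configuration in $E_1$ is reachable from
$\mathit{Init}$. It records some $f_1$ by Lemma~\ref{lem:sync}, so $\Phi$ is
true by Lemma~\ref{lem:alt}. Conversely, suppose that $\Phi[f_1]$ is true.
Start with $2^{rn}$ checkers, let them choose distinct indices, and transmit
$f_1$ in lock step. By Lemma~\ref{lem:alt}, this reaches $E_1$. Thus $E$ is
nonempty exactly when $\Phi$ is true, which completes the proof of
Theorem~\ref{thm:gre}.

\appendix
\section{Appendix for the Size Bound}\label{app:small}

We prove Lemma~\ref{lem:small} by the cloning and pruning arguments
of~\cite{ERW19,BGKMWW24}.

\head{Resizing a bunch}
Fix a run, and track individual agents along it. We use one argument at two
levels. At the first level, the \emph{units} are the agents of one fixed datum,
and the \emph{position} of a unit is its state. At the second level, the units
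are data, and the position of a unit is its box. A \emph{bunch} is a nonempty
set of units with a common first position and a common last position.

\begin{lemma}\label{lem:bunch}
If the units of a bunch visit at most $V$ positions in total, then the bunch
can be replaced by one of any size at least $V$. The first and last positions
are preserved, and so is the behaviour of all agents outside the bunch.
\end{lemma}

\begin{proof}
For each visited position $p$, create a unit $u_p$. It copies a unit that is
the first to occupy $p$, until that unit reaches $p$. It then waits until the
last time at which $p$ is occupied by a unit of the bunch, and copies that unit
to the end. To reach the required size, add units that copy one original unit
throughout. Remove the original units. Each of their steps is now performed by
the units that copy it, one after another.

Steps internal to a second-level unit need no other unit. Observations of
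agents outside the bunch are unaffected. Suppose that, in some original step, a
unit of the bunch at position $p$ is observed from outside that unit. It is at
$p$ both before and after the step. So $u_p$ is waiting at $p$ during this
step, is distinct from all units that move, and can be observed instead. \qed
\end{proof}

\head{Flat sets}
For $n,N\geq1$, a set $S$ of configurations is \emph{$(n,N)$-flat} if it is
closed under renaming of data and neither of the following operations changes
membership in $S$:
\begin{enumerate}
\item[(F1)] adding an agent with datum $d$ and state $q$, when there are
already at least $n$ such agents;
\item[(F2)] adding a new datum with box $\mu$, when at least $N$ data already
have this box.
\end{enumerate}
Undoing (F1) and then (F2) as often as possible shows that a nonempty
$(n,N)$-flat set contains a configuration with at most $snN(n+1)^s$ agents.

\begin{lemma}\label{lem:flat}
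If $S$ is $(n,N)$-flat, then $\Pre(S)$ and $\Post(S)$ are $(n',N')$-flat, where
$n'=s(n+s)$, $V=(sn'+1)^s$ and $N'=V(N+V)$.
\end{lemma}

\begin{proof}
By reversal, it suffices to treat $\Pre(S)$. For (F1), take a run into $S$ that
starts with at least $n'$ agents with datum $d$ in state $q$. Some bunch of
these agents has size at least $n+s$. By Lemma~\ref{lem:bunch}, we can enlarge
it by one, and the new last configuration is in $S$ by (F1). If there are more
than $n'$ such agents, then some bunch has size greater than $n+s$. We can
shrink it by one, and the last configuration again stays in $S$. This proves
both directions of (F1) for $\Pre(S)$.

For (F2), we may now assume that all entries of $\mu$ are at most $n'$, since
we can truncate all copies of $\mu$ in both configurations. The data that start
with $\mu$ then visit at most $V$ boxes in total. Among at least $N'$ of them,
there is a bunch of size at least $N+V$, which we can enlarge by one. Among
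more than $N'$ of them, there is a bunch of size greater than $N+V$, which we
can shrink by one. In both cases the last configuration stays in $S$
by~(F2). \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:small}]
Choose $n_0\geq1$ larger than every finite bound in the predicates of $E$.
Choose $N_0\geq1$ at least as large as the number of data quantified in any
simple predicate. All predicates of $E$ are then $(n_0,N_0)$-flat. Flatness is
preserved by Boolean operations and by increasing the parameters.

Let $e$ be the number of operators in $E$. By Lemma~\ref{lem:flat}, the set
denoted by $E$ is $(n,N)$-flat for
\[
n=(2s)^e(n_0+s),\qquad V=(sn+1)^s,\qquad N=(2V)^e(N_0+V).
\]
Hence $snN(n+1)^s$ is at most exponential in the sizes of $\prot$ and $E$. \qed
\end{proof}

\end{document}
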